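\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amssymb,amsmath,amsthm,tcolorbox,hyperref}
\tcbset{colback=gray!10,colframe=black,boxrule=0.5pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kriz}{K\v{r}\'{\i}\v{z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\amp}{\mathrm{amp}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KneserP}{\textsc{Kneser}}
\newcommand{\PoC}{\textsc{Pack-or-Cover}}
\newcommand{\PPADS}{\mathsf{PPADS}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\PPA}{\mathsf{PPA}}
\newcommand{\PPAk}[1]{\mathsf{PPA}\text{-}#1}

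\title{\bf The Complexity of Kneser Hypergraphs via Winding Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\KneserP^r$ problem, a circuit colors an $r$-uniform Kneser hypergraph with one color fewer than its chromatic number, and a monochromatic hyperedge has to be found. For a prime $p$, Haviv (ITCS, 2024) placed $\KneserP^p$ in $\PPAk{p}$, leaving open the question of Filos-Ratsikas, Hollender, Sotiraki, and Zampetakis (SODA, 2021) of whether it is hard for this class.

We prove that $\KneserP^3$ lies in $\PPADS$. It is therefore not $\PPAk{3}$-hard unless $\PPAk{3}\subseteq\PPADS$, and relative to an oracle it is not $\PPAk{3}$-hard at all. Membership in $\PPADS$ extends to every uniformity $r$ with no prime factor larger than $3$, and to \kriz's bound for general set families. For all remaining $r$, it holds with roughly half of the colors. The proof replaces counting modulo $p$ by an integer flow, which is built from Fourier coefficients and winding numbers along loops of partitions of the ground set.
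\end{abstract}

\section{Introduction}

The known proofs of the lower bound on the chromatic number of $p$-uniform Kneser hypergraphs rest on the symmetry of a group of prime order $p$, and ultimately on a count modulo $p$. This paper asks whether the corresponding search problem is as hard as such counting arguments in general. For $p=3$ we show that it is not, in the black-box sense: the problem reduces to following a directed path from a source to a sink. We begin with the combinatorial and computational background.

\paragraph{Kneser hypergraphs.}
Let $r\ge2$, and let $\calF$ be a family of non-empty subsets of $[n]=\{1,\ldots,n\}$. The Kneser hypergraph $K^r(\calF)$ has the members of $\calF$ as vertices, and $r$ of them form a hyperedge if they are pairwise disjoint. We write $K^r(n,k)$ when $\calF$ consists of all $k$-subsets of $[n]$, where $n\ge rk$. Lov\'asz~\cite{Lovasz} for $r=2$, and Alon, Frankl, and Lov\'asz~\cite{AFL} for all $r$, proved that
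\[
\chi(K^r(n,k))=\Big\lceil\frac{n-r(k-1)}{r-1}\Big\rceil .
\]
\kriz~\cite{Kriz} extended the lower bound to $\chi(K^r(\calF))\ge\cd_r(\calF)/(r-1)$, where $\cd_r$ is the colorability defect (see Section~\ref{sec:prelim}). Ziegler~\cite{Ziegler} derived this inequality from a $\Z_p$-version of Tucker's lemma, and Haviv~\cite{Haviv24} derived it from the Consensus Division theorem. Both proofs treat prime uniformities first and obtain the others by a product argument.

\paragraph{Computational aspects.}
The classes of total search problems initiated by Papadimitriou~\cite{Papa} correspond to principles that guarantee a solution. The class $\PPAk{p}$ corresponds to counting modulo a prime $p$, and $\PPAk{2}$ is called $\PPA$. The class $\PPADS$ (see~\cite{BCEIP}) corresponds to the fact that a directed graph with in-degrees and out-degrees at most one has a sink whenever it has a source. Relative to a generic oracle, no class $\PPAk{p}$ is contained in $\PPADS$~\cite{BCEIP,Johnson,GKSZ,Hollender}.

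An instance of $\KneserP^r$ is a circuit that colors $K^r(n,k)$ with $\chi(K^r(n,k))-1$ colors, and a solution is a monochromatic hyperedge. Deng, Feng, and Kulkarni~\cite{DFK} raised the question of its complexity for graphs. Filos-Ratsikas, Hollender, Sotiraki, and Zampetakis~\cite{FHSZ} asked whether $\KneserP^p$ is $\PPAk{p}$-complete for every prime $p$. There is evidence in this direction. The analogous problem for Schrijver graphs is $\PPA$-complete~\cite{Haviv22}, and Haviv~\cite{Haviv24} proved that $\KneserP^p$ belongs to $\PPAk{p}$.

The closest earlier limitation on hardness also appears in~\cite{Haviv24}. For a prime $p>r$, the problem for $K^r(n,k)$ lies in $\PPAk{p}$ if the number of colors is below $\chi(K^p(n,k))$. This requires $n\ge pk$, so it gives no information when $n$ is close to $rk$, and it does not apply to $\KneserP^r$ itself.

\subsection{Our Contribution}

Our main result concerns the first odd prime.

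\begin{theorem}\label{thm:three}
The $\KneserP^3$ problem lies in $\PPADS$.
\end{theorem}

The reduction uses the coloring only by evaluating it. It thus gives a negative answer to the question of~\cite{FHSZ} for $p=3$, in the following sense.

\begin{corollary}\label{cor:oracle}
For every prime $p$, the $\KneserP^3$ problem is not $\PPAk{p}$-hard unless $\PPAk{p}\subseteq\PPADS$. Relative to a generic oracle, it is not $\PPAk{p}$-hard for any prime $p$.
\end{corollary}

Theorem~\ref{thm:three} is a special case of a result for all uniformities and for general set families. Let $u$ be the largest divisor of $r$ that is coprime to $6$, and put
\begin{equation}\label{eq:t}
t(r)=\begin{cases} r-1 & \text{if } u=1,\\ r+u-4 & \text{otherwise.}\end{cases}
\end{equation}
The notions in the next statement are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:general}
Let $r\ge2$, and let $\calF=(\calF_\alpha)$ be a polynomially computable sequence of set families. If $t(r)\cdot m(\alpha)<\cd_r(\calF_\alpha)$ for all $\alpha$, then $\KneserP^r(\calF,m)$ lies in $\PPADS$. In particular, $\KneserP^r$ lies in $\PPADS$ whenever $r$ has no prime factor larger than $3$.
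\end{theorem}

When $u=1$, the theorem covers every number of colors below \kriz's bound. In general $t(r)<2(r-1)$, so up to rounding it covers at least half of that range, for all $n\ge rk$. For primes $p\ge5$ we do not reach the full number of colors, and the $\PPAk{p}$-hardness of $\KneserP^p$ remains open.

\paragraph{Proof overview.}
Consider $r=3$ and a proper coloring with $m$ colors. We use \emph{loops}, in which the elements of $[n]$ move among three parts as time runs around a circle, so that after a third of the circle the parts have been permuted cyclically. Shifting time defines an action of the circle group on loops. The Borsuk--Ulam theorem for the circle group (see, e.g.,~\cite{FHR}) is a statement about integers rather than residues, and we turn it into a flow whose sinks can be sought in $\PPADS$. It lets us impose $M$ complex equations on a loop that makes at most $3(n+2M)$ moves.

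For a short window of time, we query the colors of the sets of elements that stay in one part during the window. If fewer than $\cd_3(\calF)$ elements move, some color appears. For each color, we require its Fourier coefficients at the low frequencies divisible by $3$ to vanish. This costs about two moves per window, and it forces the color to appear either never or at all times. A color that appears at all times, but never in all three parts together, traces a closed curve around the boundary of a triangle. The curve has a nonzero winding number, and a \emph{single} further equation rules it out. The total cost is thus about $2m$ moves per window, which matches the bound of Alon, Frankl, and Lov\'asz.

\subsection{Outline}

Section~\ref{sec:prelim} defines the search problems and the flows that place them in $\PPADS$. Section~\ref{sec:circle} gives the flow version of the Borsuk--Ulam theorem for the circle group. Section~\ref{sec:loops} contains the main construction. Section~\ref{sec:final} shows how to multiply uniformities and derives the results stated above.

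\section{Preliminaries}\label{sec:prelim}

The uniformity $r$ is a constant throughout. We write $\T=\R/\Z$ and $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$.

The \emph{$r$-colorability defect} $\cd_r(\calF)$ of a family $\calF$ of non-empty subsets of $[n]$ is the least number of elements of $[n]$ that can be left uncovered by $r$ sets, none of which contains a member of $\calF$. For the $k$-subsets of $[n]$, it equals $n-r(k-1)$.

We use the general form of the Kneser problem from~\cite{Haviv24}. Let $\calF=(\calF_\alpha)$ be a sequence in which $\calF_\alpha$ is a family of non-empty subsets of $[n_\alpha]$. It is \emph{polynomially computable} if, given $\alpha$ and $D\subseteq[n_\alpha]$, one can in time $\poly(n_\alpha)$ test whether $D\in\calF_\alpha$, and find a member of $\calF_\alpha$ inside $D$ or report that there is none. An instance of $\KneserP^r(\calF,m)$ consists of $\alpha$ and a circuit that colors $\calF_\alpha$ with $m(\alpha)$ colors. A solution is a monochromatic hyperedge of $K^r(\calF_\alpha)$.

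We will work with the following problem, which refers to no set family.

\begin{tcolorbox}
\begin{definition}[The $\PoC^r_t$ Problem]
Fix integers $r\ge2$ and $t\ge1$. The input consists of positive integers $n,m$ in unary and a circuit computing a function $c:2^{[n]}\to\{0,1,\ldots,m\}$. A solution is a list of sets $D_1,\ldots,D_r\subseteq[n]$, not necessarily distinct, of one of two kinds.
\begin{itemize}
\item A \emph{packing}: the sets are pairwise disjoint, and $c(D_1)=\cdots=c(D_r)\ne0$.
\item A \emph{cover}: $c(D_1)=\cdots=c(D_r)=0$, and at most $tm$ elements of $[n]$ lie outside $D_1\cup\cdots\cup D_r$.
\end{itemize}
\end{definition}
\end{tcolorbox}

The class $\PPADS$ consists of the search problems that reduce in polynomial time to the following one: given successor and predecessor circuits for a directed graph with in-degrees and out-degrees at most one, and given a source, find a sink. We reach this problem through flows. A \emph{flow} on a finite set $V$ is an antisymmetric function $\Phi:V\times V\to\Z$, and its \emph{outflow} at $v$ is $\out(v)=\sum_w\Phi(v,w)$.

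\begin{definition}[Flow Systems]\label{def:flow}
A \emph{flow system} for $\PoC^r_t$ assigns to every $(n,m)$ a non-empty set $V$ of strings of polynomial length and an integer $\kappa>0$, and to every function $c$ a flow $\Phi$ on $V$. The following tasks must be possible in time $\poly(n,m)$ with oracle access to $c$:
\begin{enumerate}
\item computing $\kappa$, producing an element of $V$, and testing membership in $V$;
\item given $v\in V$, listing all $w$ with $\Phi(v,w)\ne0$, together with these values;
\item given $v\in V$ with $\out(v)\ne\kappa$, finding a solution.
\end{enumerate}
The system is \emph{non-adaptive} if there are an undirected graph on $V$ and families $\calQ(v)\subseteq2^{[n]}$, independent of $c$, with the following properties. The neighbors of $v$ and the members of $\calQ(v)$ can be listed in polynomial time. The flow is supported on the edges of the graph, and $\Phi(v,w)$ can be computed in polynomial time from the values of $c$ on $\calQ(v)\cap\calQ(w)$. If $\out(v)\ne\kappa$, then some members of $\calQ(v)$ form a solution.
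\end{definition}

\begin{lemma}\label{lem:ppads}
If $\PoC^r_t$ has a flow system, then it lies in $\PPADS$.
\end{lemma}

\begin{proof}
Take some $v_0\in V$. If $\out(v_0)\ne\kappa$, we find a solution directly, so suppose that $\out(v_0)=\kappa>0$. Call a triple $(v,w,a)$ with $1\le a\le\Phi(v,w)$ an arc from $v$ to $w$. At each $v\in V$, order the entering arcs and the leaving arcs lexicographically, and let the $b$th leaving arc be the successor of the $b$th entering arc whenever both exist. This defines a directed graph on the arcs, whose successor and predecessor functions are computable in polynomial time. The last arc leaving $v_0$ has no predecessor. An arc with no successor enters some $w$ with $\out(w)<0$, and such a $w$ yields a solution.
\end{proof}

\section{A Borsuk--Ulam Flow for the Circle Group}\label{sec:circle}

If the first Chern class of a line bundle has a nonzero $M$th power over $\R$, then the base cannot be covered by $M$ open sets on each of which a nonzero power of the bundle is trivial. In this section we discretize the standard proof of this fact by differential forms, for one bundle over a torus.

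Fix positive integers $M$, $S$, and $Q\ge4SM$. Write the points of $\R^{2M}$ as $(x,y)$ with $x,y\in\R^M$, and put
\[
A=\sum_{h=1}^M x_h\,dy_h,\qquad \Omega=dA=\sum_{h=1}^M dx_h\wedge dy_h .
\]
Orient $\R^{2M}$ so that $\Omega^M$ is $M!$ times the volume form. We use the standard triangulation with vertex set $Q^{-1}\Z^{2M}$. Its top simplices are obtained by starting at a grid point and increasing each coordinate by $1/Q$, one at a time and in any order. Let $V$ be the set of top simplices modulo translations by $\Z^{2M}$. Each is represented by a simplex in $[0,1]^{2M}$.

\begin{definition}[Phase Labelings]
A \emph{phase labeling} assigns to each grid point $v=(x,y)$ a label $\lambda(v)\in[M]$ and, for every $\ell\in[M]$, an integer \emph{weight} $s_\ell(v)$ with $1\le|s_\ell(v)|\le S$ and a \emph{phase} $\varphi_\ell(v)\in Q^{-1}\Z/\Z$. Labels and weights are invariant under $\Z^{2M}$, and
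\begin{equation}\label{eq:periodic}
\varphi_\ell(x+a,y+b)=\varphi_\ell(x,y)+s_\ell(x,y)\langle a,y\rangle\qquad\text{for all }a,b\in\Z^M.
\end{equation}
A simplex of any dimension is \emph{coherent} if the following holds for every label $\ell$ that appears on its vertices. The weight $s_\ell$ takes a single value $s$ on the vertices, and for any two vertices $u,v$, the quantity
\[
\varphi_\ell(v)-\varphi_\ell(u)-s\int_u^vA\pmod 1
\]
has a representative $\Delta_\ell(u,v)\in(-\frac14,\frac14)$. The integral is taken along the segment.
\end{definition}

Translation by $(a,b)$ adds $\langle a,dy\rangle$ to $A$. By~\eqref{eq:periodic}, it therefore preserves coherence and the numbers $\Delta_\ell(u,v)$.

\begin{lemma}\label{lem:phase}
Every phase labeling determines a flow on $V$, supported on pairs of simplices with a common facet, whose outflow at every coherent simplex is $\kappa=M!\,(2\cdot S!)^M$. The flow across a facet can be computed from the data at the vertices of that facet in time $\poly(M,S,\log Q)$.
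\end{lemma}

\begin{proof}
Let $\sigma$ be a coherent simplex, and let $\ell$ be a label on it, with weight $s$. For any three of its vertices, Stokes' theorem shows that
\[
\Delta_\ell(u,v)+\Delta_\ell(v,w)+\Delta_\ell(w,u)+s\int_{[u,v,w]}\Omega
\]
is an integer. Its absolute value is less than $\frac34+SM/Q^2\le1$, so it is zero. Hence the numbers $\Delta_\ell(u,v)/s+\int_u^vA$ sum to zero around every triangle. They are therefore the edge integrals of a unique one-form $\beta_\ell$ on $\sigma$ with constant coefficients.

Let $T_\ell$ be the sum of the barycentric coordinates of the vertices of $\sigma$ labeled $\ell$. Summing over the labels that appear on $\sigma$, define
\[
\xi=\sum_\ell T_\ell\,\beta_\ell-A,\qquad
\Theta=\sum_\ell dT_\ell\wedge\beta_\ell,\qquad
\Psi=-\,\xi\wedge\sum_{a=0}^{M-1}\Theta^a\wedge\Omega^{M-1-a}.
\]
These forms are compatible with restriction to faces and with translations by $\Z^{2M}$. Since $\sum_\ell dT_\ell=0$, we have $\Theta=\sum_{\ell\ne\ell_0}dT_\ell\wedge(\beta_\ell-\beta_{\ell_0})$ for any label $\ell_0$ on $\sigma$. This is a sum of at most $M-1$ products of two one-forms, so $\Theta^M=0$. As $d\xi=\Theta-\Omega$, it follows that
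\[
d\Psi=\Omega^M-\Theta^M=\Omega^M .
\]

Put $L=2Q^2\cdot S!$. For top simplices $\sigma,\sigma'$ with a common facet, define $\Phi(\sigma,\sigma')=0$ if the facet is not coherent. Otherwise, let $\Phi(\sigma,\sigma')$ be $(2M)!\,L^M$ times the integral of $\Psi$ over the facet, oriented as part of $\partial\sigma$. This function is antisymmetric. If $\sigma$ is coherent, then so are its facets, and Stokes' theorem gives
\[
\out(\sigma)=(2M)!\,L^M\int_\sigma\Omega^M=(2M)!\,L^M\cdot\frac{M!}{(2M)!\,Q^{2M}}=\kappa .
\]

It remains to check integrality and efficiency. Parametrize a coherent facet affinely by the standard $(2M-1)$-simplex, whose volume is $1/(2M-1)!$. In these coordinates, $\Theta$ and $\Omega$ have constant coefficients in $L^{-1}\Z$. The coefficients of $\xi$ are affine functions whose values at the $2M$ vertices lie in $L^{-1}\Z$. In the integral we may replace $\xi$ by its value $\bar\xi$ at the barycenter, so the integral lies in $((2M)!\,L^M)^{-1}\Z$.

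To compute it, add a dummy coordinate $z$. For a scalar $X$,
\[
(dz\wedge\bar\xi+\Omega+X\Theta)^M=M\,dz\wedge\bar\xi\wedge(\Omega+X\Theta)^{M-1}.
\]
The coefficient of the left side is $M!$ times the Pfaffian of a $2M\times2M$ matrix. Evaluating it at $M$ values of $X$ and interpolating gives all the terms $\bar\xi\wedge\Theta^a\wedge\Omega^{M-1-a}$ in polynomial time.
\end{proof}

\section{Reduction from Pack-or-Cover to Phase Labelings}\label{sec:loops}

This section proves the following theorem. Its case $r=3$ yields Theorem~\ref{thm:three}, and its case $r=2$ serves as a building block for even uniformities.

\begin{theorem}\label{thm:base}
Let $t=2r-4$ if $r\ge3$, and let $t=1$ if $r=2$. Then $\PoC^r_t$ has a non-adaptive flow system.
\end{theorem}

Fix an instance $(n,m,c)$, and put $N=n+tm$. We choose a frequency bound $K$, a set $J$ of frequencies, a length $\delta$, and a number $M$ of labels as follows.
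\[
\begin{array}{c|c|c|c|c}
 & K & J & \delta & M\\ \hline
r\ge3 & 2rN & \{\nu\in[K]:\nu\not\equiv\pm1 \bmod r\} & 1/K & m(|J|+1)\\
r=2 & 2N+1 & \{\nu\in[K]:\nu\text{ is odd}\} & 1/(2K) & m|J|
\end{array}
\]
In the first case $|J|=(r-2)K/r$, so $\delta r(n+2M)=tm+r(n+2m)/K$. In the second case $|J|=(K+1)/2$, so $\delta r(n+2M)=m+(n+m)/K$. Both expressions are at most $tm+\frac12$. Put
\[
\tau_0=\frac1{5N},\qquad w=\frac{\delta}{1-2\tau_0}.
\]
Since $tm+1\le N$, we have $2\tau_0(tm+1)<\frac12$, and hence
\begin{equation}\label{eq:budget}
w\cdot r(n+2M)<tm+1 .
\end{equation}

\subsection{Loops of Partitions}

A \emph{loop} is a tuple $\gamma=(\gamma_1,\ldots,\gamma_n)$ of right-continuous step functions $\gamma_j:\T\to\Z_r$ such that
\[
\gamma_j(\theta+1/r)=\gamma_j(\theta)+1\qquad\text{for all }j\text{ and }\theta .
\]
We view $\gamma_j(\theta)$ as the part that holds element $j$ at time $\theta$. A \emph{jump} is a pair $(j,\theta)$ such that $\gamma_j$ is discontinuous at $\theta$. The shift of $\gamma$ by $\alpha\in\T$ is $(R_\alpha\gamma)(\theta)=\gamma(\theta-\alpha)$. The distance $d(\gamma,\gamma')$ is the sum over $j$ of the measure of $\{\theta:\gamma_j(\theta)\ne\gamma'_j(\theta)\}$.

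\begin{lemma}\label{lem:loops}
For every $Q$, one can assign a loop $\gamma^v$ to each $v=(x,y)\in Q^{-1}\Z^{2M}$ so that:
\begin{enumerate}
\item $\gamma^v$ has at most $r(n+2M)$ jumps;
\item $\gamma^{v+(a,b)}=R_{\langle a,y\rangle}\gamma^v$ for all $a,b\in\Z^M$;
\item $d(\gamma^u,\gamma^v)\le n\cdot2^{O(M)}/\sqrt Q$ whenever $u,v$ are vertices of a simplex in $[0,1]^{2M}$;
\item for $v\in[0,1]^{2M}$, the loop $\gamma^v$ has rational jump times and can be computed in time $\poly(n,M,\log Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first associate a loop $\Lambda(z)$ with each complex vector $z=(z_0,\ldots,z_M)$ satisfying $\|z\|_\infty=1$. Write $z_h=|z_h|\,e(\theta_h)$. Say that the index $h$ \emph{writes} at $(j,\theta)$ if
\[
j-1+\{r(\theta-\theta_h)\}<n|z_h|,
\]
where $\{\cdot\}$ denotes the fractional part. The value that it writes is $\lfloor r(\theta-\theta_h)\rfloor\bmod r$. Let $\Lambda(z)_j(\theta)$ be the value written by the largest index that writes at $(j,\theta)$. An index $h_0$ with $|z_{h_0}|=1$ writes everywhere, so this defines a loop. Clearly, $\Lambda(e(\alpha)z)=R_\alpha\Lambda(z)$.

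To count jumps, let the indices $h_0,h_0+1,\ldots,M$ write in turn. After the first step there are $rn$ jumps. A later index overwrites some coordinates entirely, and at most one coordinate partially. An entirely overwritten coordinate has $r$ jumps, which is the minimum possible. The partially overwritten coordinate is made constant on each of $r$ arcs, and gains at most $2r$ jumps. So $\Lambda(z)$ has at most $r(n+2M)$ jumps.

Next suppose that $\|z-z'\|_\infty\le\eps\le1$, and fix an index $h$. If $|z_h|\le2\sqrt\eps$, then for both vectors $h$ writes on a set of measure at most $3n\sqrt\eps$. Otherwise, the arguments of $z_h$ and $z'_h$ differ by $O(\sqrt\eps)$ and their moduli by at most $\eps$. In either case, $h$ acts in the same way for $z$ and $z'$ outside a set of measure $O(n\sqrt\eps)$. Therefore
\begin{equation}\label{eq:holder}
d(\Lambda(z),\Lambda(z'))=O(nM\sqrt\eps).
\end{equation}

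We now define $z$ on $\R^{2M}$. For real $x$ and $y$, let
\[
\psi(x,y)=\sum_{a\in\Z}\max(0,1-2|x-a|)\cdot e(ay).
\]
Then $\psi(x+1,y)=e(y)\psi(x,y)$, $\psi(x,y+1)=\psi(x,y)$, and $|\psi(x,y)|+|\psi(x+\frac12,y)|=1$. For $(x,y)\in\R^{2M}$, let $z(x,y)$ be the coefficient vector of the polynomial
\[
\prod_{h=1}^M\Big(\psi(x_h,y_h)+\psi(x_h+\tfrac12,y_h)\,X\Big),
\]
divided by its $\ell_\infty$-norm. By Jensen's formula, the geometric mean of the modulus of each factor over the unit circle is at least $\frac12$. Hence the norm that we divide by is at least $2^{-M}/(M+1)$, and $z$ is $2^{O(M)}$-Lipschitz on $[0,1]^{2M}$. Moreover, $z(x+a,y+b)=e(\langle a,y\rangle)\,z(x,y)$ for $a,b\in\Z^M$.

For each grid point $v\in[0,1)^{2M}$, compute a vector $\tilde z(v)$ of $\ell_\infty$-norm $1$ within distance $1/Q$ of $z(v)$, with rational moduli and rational angles $\theta_h$. Extend $\tilde z$ to the whole grid by the rule just stated, and put $\gamma^v=\Lambda(\tilde z(v))$. Items 1, 2, and 4 are immediate, and Item 3 follows from~\eqref{eq:holder}.
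\end{proof}

\subsection{The Colors along a Loop}

Fix a loop $\gamma$. The \emph{window} at $\theta$ is the arc $[\theta-w/2,\theta+w/2]$. Let $X_j(\theta)$ be the fraction of this window on which $\gamma_j=0$. For $0<\tau<\tau_0$, put
\[
D(\theta,\tau)=\{j\in[n]:X_j(\theta)>1-\tau\},
\]
and let $\calQ(\gamma)$ be the family of all these sets. The \emph{density} $\rho_i(\theta)$ of a color $i\in[m]$ is the measure of
\[
\{\tau\in(0,\tau_0):c(D(\theta,\tau))=i\}.
\]
This averaging over thresholds is a truncated form of the extension of set functions used in~\cite{Haviv24}.

Changing one $X_j(\theta)$ by $\eps$ changes $D(\theta,\tau)$ only for a set of thresholds of measure at most $\eps$. Hence $\rho_i$ is $(n/w)$-Lipschitz, and the densities of two loops satisfy
\begin{equation}\label{eq:stable}
\|\rho_i-\rho_i'\|_\infty\le d(\gamma,\gamma')/w .
\end{equation}
Shifting the loop by $\alpha$ replaces $\rho_i(\theta)$ by $\rho_i(\theta-\alpha)$ and does not change $\calQ(\gamma)$.

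Suppose that $\gamma$ is given explicitly, with rational jump times. We can split $\T$ into polynomially many points and open arcs, on each of which the functions $X_j$ are linear and keep their order relative to one another and to the constants $1-\tau_0$ and $1$. The sets $D(\theta,\tau)$ are initial segments of the corresponding decreasing orders. Thus $\calQ(\gamma)$ can be listed in polynomial time without looking at $c$. The densities are piecewise linear, and can be computed exactly in polynomial time from the values of $c$ on $\calQ(\gamma)$.

Call $\gamma$ \emph{clean} if it has at most $r(n+2M)$ jumps and no members of $\calQ(\gamma)$ form a solution.

\begin{lemma}\label{lem:clean}
Let $\gamma$ be a clean loop, and put $\mu=1/(50r^2KN^5)$.
\begin{enumerate}
\item For every color $i$ and all points $\theta_0,\ldots,\theta_{r-1}$ in an arc of length $\delta$, there is some $b$ with $\rho_i(\theta_b+b/r)=0$.
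\item Some color $i$ satisfies $\int_\T\rho_i\ge\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If Item 1 fails, then there are sets $D_b=D(\theta_b+b/r,\tau_b')$ with $c(D_b)=i$ for all $b\in\Z_r$. An element $j\in D_b$ satisfies $\gamma_j=-b$ on the window at $\theta_b$, except on a set of measure less than $\tau_0w$. Any two of these windows overlap in length at least $w-\delta=2\tau_0w$. So the sets $D_b$ are pairwise disjoint and form a packing, a contradiction.

For Item 2, the average number of jumps in a window is less than $tm+1$ by~\eqref{eq:budget}. Choose $\theta$ whose window contains at most $tm$ jumps. An element with no jump in this window has $X_j(\theta+b/r)=1$ for some $b$. Hence, for each $\tau$, the $r$ sets $D(\theta+b/r,\tau)$ miss at most $tm$ elements. As they do not form a cover, one of them has a nonzero value. It follows that $\sum_b\sum_i\rho_i(\theta+b/r)\ge\tau_0$, so some density attains a value of at least $\tau_0/(rm)\ge1/(5rN^2)$. It is non-negative and has Lipschitz constant $n/w\le2KN$, so its integral is at least $(5rN^2)^{-2}/(2KN)=\mu$.
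\end{proof}

\subsection{Fourier Coefficients and Winding Numbers}

We now define $M$ \emph{detectors}, which will serve as labels. A detector $\ell$ assigns to each loop an amplitude $\amp_\ell(\gamma)\ge0$. When the amplitude is positive, it also assigns a nonzero integer weight $s_\ell(\gamma)$ and a phase $\varphi_\ell(\gamma)\in\T$. Put
\[
\eps_0=\begin{cases}\mu/(8K^5)&\text{if }r\ge3,\\ \mu\cdot K^{-K}&\text{if }r=2,\end{cases}
\qquad\qquad \eta=\frac{\mu}{4K^4},\qquad\qquad \zeta=e(1/r).
\]

For each color $i$ and each $\nu\in J$, there is a \emph{Fourier detector}. Writing
\[
f_{i,\nu}=\int_\T\rho_i(\theta)\,e(\nu\theta)\,d\theta,
\]
its amplitude is $|f_{i,\nu}|/\eps_0$, its weight is $\nu$, and its phase is $\arg(f_{i,\nu})/2\pi$.

If $r\ge3$, each color $i$ also has a \emph{winding detector}. Define
\[
P_i(\theta)=\int_{\theta-\delta/2}^{\theta+\delta/2}\rho_i,\qquad
g_i(\theta)=\sum_{b\in\Z_r}\zeta^b\cdot\max\big(0,\ \eta-P_i(\theta+b/r)\big).
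\]
The amplitude is $(r/\eta)\min_\theta|g_i(\theta)|$. If it is positive, write $g_i(\theta)=|g_i(\theta)|\,e(\vartheta(\theta))$ with $\vartheta:\R\to\R$ continuous. The weight is $\vartheta(0)-\vartheta(1)$, which is minus the winding number of $g_i$, and the phase is $\int_0^1\vartheta$ modulo $1$. Since $g_i(\theta+1/r)=\zeta^{-1}g_i(\theta)$, the weight is congruent to $1$ modulo $r$. In particular, it is nonzero.

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:detect}
On every clean loop, some detector has amplitude at least $1$.
\end{lemma}

\begin{proof}
Let $i$ be a color with $\int\rho_i\ge\mu$, and omit it from the notation. Note that $f_0\ge\mu$ and $|f_{-\nu}|=|f_\nu|$.

\emph{The case $r\ge3$.} Suppose that $|f_\nu|<\eps_0$ for all $\nu\in J$. We show that the winding detector has amplitude at least $1$. Consider the following real trigonometric polynomial of degree $K$, which is based on an extremal polynomial of Fej\'er~\cite{Fejer}:
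\[
q(\theta)=\Big(\cos2\pi\theta-\cos\frac\pi K\Big)\cdot\Big|\sum_{a=1}^K\sin\frac{a\pi}{K+1}\cdot e(a\theta)\Big|^2=\sum_{|\nu|\le K}q_\nu\,e(\nu\theta).
\]
It is non-positive outside $[-\delta/2,\delta/2]$. Also $|q|\le2K^2$, and hence $|q_\nu|\le2K^2$. The vector with entries $\sin\frac{a\pi}{K+1}$ has squared norm $\frac{K+1}2$, and it is an eigenvector of the path on $K$ vertices with eigenvalue $2\cos\frac\pi{K+1}$. Therefore
\[
q_0=\frac{K+1}2\Big(\cos\frac\pi{K+1}-\cos\frac\pi K\Big)\ge(K+1)\Big(\frac1{K^2}-\frac1{(K+1)^2}\Big)\ge\frac1{K^2},
\]
where we used $\cos x-\cos y\ge2(y^2-x^2)/\pi^2$ for $0\le x\le y\le\pi/2$.

Fix $\theta$, and let $(p_b)_{b\in\Z_r}$ be any probability vector with $\sum_bp_b\zeta^b=0$. Then
\begin{align*}
2K^2\sum_bp_b\,P(\theta+b/r)
&\ge\sum_bp_b\int_\T\rho(x)\,q(x-\theta-b/r)\,dx\\
&=\sum_{|\nu|\le K}q_\nu\,e(-\nu\theta)\Big(\sum_bp_b\zeta^{-\nu b}\Big)f_\nu .
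\end{align*}
The terms with $\nu\equiv\pm1\pmod r$ vanish, and every other nonzero $\nu$ satisfies $|\nu|\in J$. So the right side is at least $\mu/K^2-4K^3\eps_0=\mu/(2K^2)$, which gives
\[
\sum_bp_b\,P(\theta+b/r)\ge\eta .
\]
Hence no such probability vector is supported on $B=\{b:P(\theta+b/r)<\eta\}$. In other words, the origin is not in the convex hull of $\{\zeta^b:b\in B\}$. These roots of unity thus lie in an open half-plane, and therefore in an arc of angle at most $\pi-\pi/r$. Each of them has a component of at least $\sin\frac\pi{2r}\ge\frac1r$ along the bisector of this arc.

Now $g(\theta)$ is a non-negative combination of these roots. By Item 1 of Lemma~\ref{lem:clean}, $P(\theta+b/r)=0$ for some $b$, so one of the coefficients equals $\eta$. It follows that $|g(\theta)|\ge\eta/r$ for every $\theta$, as required.

\emph{The case $r=2$.} Here we separate the support of $\rho$ from its antipode by an odd trigonometric polynomial, as in the work of Adams, Bush, and Frick~\cite{ABF}. Let $U$ be the open $\delta/2$-neighborhood of $\{\rho>0\}$. By Item 1 of Lemma~\ref{lem:clean}, the sets $U$ and $U+\frac12$ are disjoint. Each is a union of disjoint arcs of length at least $\delta$.

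Going around the circle, place a point between any two consecutive arcs that belong to different sets, symmetrically under $\theta\mapsto\theta+\frac12$. This gives antipodal pairs $\{x_a,x_a+\frac12\}$ for $a=1,\ldots,h$. A half-turn exchanges the two sets, so $h$ is odd. Consecutive points are at least $\delta$ apart, so $h\le K$. For a suitable choice of sign, the polynomial
\[
\pm\prod_{a=1}^h\sin2\pi(\theta-x_a)
\]
is positive on $U$, and it is at least $(2\delta)^h\ge K^{-K}$ wherever $\rho>0$. Its frequencies are odd and at most $K$ in absolute value, and the absolute values of its coefficients sum to at most $1$. Integrating it against $\rho$ shows that $|f_\nu|\ge\mu K^{-K}=\eps_0$ for some $\nu\in J$.
\end{proof}

\begin{lemma}\label{lem:regular}
There are efficiently computable $S\le\poly(N)$ and $\eps_1\ge2^{-\poly(N)}$ such that every detector $\ell$ satisfies the following.
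\begin{enumerate}
\item Its amplitude and weight are invariant under shifts, and $\varphi_\ell(R_\alpha\gamma)=\varphi_\ell(\gamma)+s_\ell(\gamma)\,\alpha$.
\item If $\amp_\ell(\gamma)\ge\frac12$, then $|s_\ell(\gamma)|\le S$.
\item If $\amp_\ell(\gamma)\ge\frac34$ and $d(\gamma,\gamma')\le\eps_1$, then $\amp_\ell(\gamma')\ge\frac12$, the two weights are equal, and the two phases are within distance $\frac1{20}$.
\item Given $\gamma$ with rational jump times and the values of $c$ on $\calQ(\gamma)$, one can in polynomial time estimate the amplitude within $\frac1{100}$. If the amplitude is at least $\frac12$, one can also compute the weight and estimate the phase within $\frac1{100}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A shift by $\alpha$ multiplies $f_{i,\nu}$ by $e(\nu\alpha)$. It replaces $\vartheta(\theta)$ by $\vartheta(\theta-\alpha)$, which adds $\alpha(\vartheta(0)-\vartheta(1))$ to $\int_0^1\vartheta$. This proves Item 1.

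Since $0\le\rho_i\le1$, the function $P_i$ is $1$-Lipschitz, and so $g_i$ is $r$-Lipschitz. If $|g_i|\ge\eta/(2r)$ everywhere, then its winding number is at most $r^2/\eta$ in absolute value. Item 2 follows with $S=\lceil r^2/\eta\rceil\ge K$.

For Item 3, by~\eqref{eq:stable} we can choose $\eps_1$ so that each $f_{i,\nu}$ changes by at most $\eps_0/10$, and each $g_i$ changes pointwise by at most $\eta/(10r)$. The amplitude then changes by at most $\frac1{10}$. The arguments of the relevant complex numbers change by at most $\arcsin\frac2{15}$, which is less than $\frac1{20}$ of a turn. For a winding detector, the two lifts $\vartheta$ can thus be chosen uniformly within $\frac1{20}$ of each other, which gives both claims.

For Item 4, the Fourier coefficients of a piecewise linear function have closed forms, which can be evaluated to polynomially many bits. For a winding detector, it suffices to sample $g_i$ at spacing at most $\eta/(1000r^2)$. The number of samples is polynomial.
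\end{proof}

\subsection{From Loops to a Flow}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Identify the detectors with $[M]$, and take $S$ and $\eps_1$ from Lemma~\ref{lem:regular}. Choose $Q\ge100SM$, with polynomially many bits, so that the bound in Item 3 of Lemma~\ref{lem:loops} is at most $\eps_1$.

For a grid point $v\in[0,1)^{2M}$, apply Item 4 of Lemma~\ref{lem:regular} to $\gamma^v$. Let $\lambda(v)$ be a detector with the largest estimated amplitude. For each $\ell$, let $s_\ell(v)$ and $\varphi_\ell(v)$ be the computed weight and phase, with the phase rounded to a multiple of $1/Q$. If the computation does not return an admissible pair, which can happen only for amplitude below $\frac12$, use weight $1$ and phase $0$.

Extend these data to a phase labeling by~\eqref{eq:periodic}. By Item 2 of Lemma~\ref{lem:loops} and Item 1 of Lemma~\ref{lem:regular}, the data at every grid point $v$ describe the loop $\gamma^v$ with the same accuracy.

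Take the flow given by Lemma~\ref{lem:phase}. For a top simplex $\sigma$, let $\calQ(\sigma)$ be the union of $\calQ(\gamma^v)$ over its vertices. The set $V$, the number $\kappa$, the adjacency of simplices, and the families $\calQ(\sigma)$ do not depend on $c$. The flow across a facet is computed from the values of $c$ on the families of the vertices of that facet.

It remains to show that if no members of $\calQ(\sigma)$ form a solution, then $\sigma$ is coherent, so that $\out(\sigma)=\kappa$. Represent $\sigma$ inside $[0,1]^{2M}$, and let $\ell=\lambda(v)$ for one of its vertices $v$. The loop $\gamma^v$ is clean, so Lemma~\ref{lem:detect} gives $\amp_\ell(\gamma^v)\ge1-\frac2{100}$. By Item 3 of Lemma~\ref{lem:regular}, the detector $\ell$ has amplitude at least $\frac12$ and the same weight $s$ at all vertices of $\sigma$, and its true phases at any two of them are within $\frac1{10}$. Along an edge of $\sigma$ we have $|s\int A|\le SM/Q$. Hence the quantity in the definition of coherence is within
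\[
\frac1{10}+\frac2{100}+\frac2Q+\frac{SM}Q<\frac14
\]
of an integer, and $\sigma$ is coherent.
\end{proof}

\section{Membership in \texorpdfstring{$\PPADS$}{PPADS}}\label{sec:final}

\subsection{Products of Uniformities}

We next give a computational version of the product argument of~\cite{AFL,Kriz}. In that argument, the value of a set in an outer instance is obtained by solving an inner instance. The inner solution is neither unique nor known to be efficiently computable, so this is not an ordinary reduction. Compositions of this kind are studied for general search problems by Ghentiyala and Li~\cite{GL}. In our setting a direct construction is available, because the outflow is the same at all points that do not yield a solution.

\begin{lemma}\label{lem:product}
Suppose that $\PoC^{r_1}_{t_1}$ has a flow system and that $\PoC^{r_2}_{t_2}$ has a non-adaptive flow system. Then $\PoC^{r_1r_2}_{t_2+r_2t_1}$ has a flow system.
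\end{lemma}

\begin{proof}
Fix an instance $(n,m,c)$. Call the first system \emph{inner} and the second \emph{outer}, and denote their parameters by $(V_1,\kappa_1)$ and $(V_2,\kappa_2)$.

For $G\subseteq[n]$, let $\Phi_G$ be the inner flow for the function $D\mapsto c(D\cap G)$, and put $\omega_G(v)=\kappa_1-\out_G(v)$. If $\omega_G(v)\ne0$, then $v$ yields an inner solution. Intersecting its sets with $G$, we obtain one of the following:
\begin{itemize}
\item $r_1$ pairwise disjoint subsets of $G$ with a common value $i\ne0$, in which case we say that $v$ \emph{answers} $i$ on $G$;
\item $r_1$ subsets of $G$ with value $0$ that miss at most $t_1m$ elements of $G$, in which case we say that $v$ answers $0$ on $G$.
\end{itemize}
If $\omega_G(v)=0$, let the answer be $0$ by convention.

Let $H$ be a polynomial bound on the sizes of the outer families $\calQ(u)$. We take
\[
V=V_2\times V_1^H,\qquad \kappa=\kappa_2\kappa_1^H .
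\]
In an element $(u,\mathbf v)$, the first $|\calQ(u)|$ coordinates of $\mathbf v$ are associated with the members $G_1,G_2,\ldots$ of $\calQ(u)$, and they answer on these sets. Let $I_u$ denote this set of coordinates. For $I\subseteq I_u$, put
\[
W_I(\mathbf v)=\kappa_1^{H-|I|}\prod_{h\in I}\omega_{G_h}(v_h).
\]

We use the following observation. If an integer function $g(\mathbf v)$ depends only on the coordinates in $I\subseteq I_u$, then there is a flow on $\{u\}\times V_1^H$ with outflow $g\cdot(W_I-W_{I_u})$. To see this, add the missing coordinates to $I$ one at a time. When $h$ is added to the current set $I'$, send
\[
g(\mathbf v)\cdot\frac{W_{I'}(\mathbf v)}{\kappa_1}\cdot\Phi_{G_h}(v_h,v'_h)
\]
from $\mathbf v$ to each $\mathbf v'$ that differs from it only in coordinate $h$. The first two factors are integers that do not depend on this coordinate. So this is a flow, and its outflow is $g\cdot(W_{I'}-W_{I'\cup\{h\}})$. The sum over all steps telescopes.

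For an outer edge $uu'$, let $I_{uu'}\subseteq I_u$ be the set of coordinates associated with $\calQ(u)\cap\calQ(u')$. Let $\phi_{uu'}(\mathbf v)$ be the outer flow from $u$ to $u'$, computed from the answers in these coordinates. Our flow is the sum of the following flows.
\begin{enumerate}
\item For each outer edge $uu'$, send $\phi_{uu'}(\mathbf v)\,W_{I_{uu'}}(\mathbf v)$ from $(u,\mathbf v)$ to $(u',\mathbf v')$. Here $\mathbf v'$ is obtained by moving the coordinates of the common sets to their positions for $u'$, and placing the remaining coordinates in the remaining positions in order. This rule is antisymmetric.
\item For each $u$ and each neighbor $u'$, apply the observation with $I=I_{uu'}$ and $g=-\phi_{uu'}$.
\item For each $u$, apply the observation with $I=\emptyset$ and $g=\kappa_2$.
\end{enumerate}
The nonzero values of this flow at a given point can be listed in polynomial time. The total outflow at $(u,\mathbf v)$ is
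\[
\kappa-\Big(\kappa_2-\sum_{u'}\phi_{uu'}(\mathbf v)\Big)\cdot W_{I_u}(\mathbf v).
\]

Suppose that it differs from $\kappa$. Then $W_{I_u}(\mathbf v)\ne0$, so every answer on $\calQ(u)$ comes with an inner solution. Moreover, the outer outflow at $u$, for any function that agrees with these answers, differs from $\kappa_2$. So some $r_2$ members of $\calQ(u)$ form an outer solution, which we find by exhaustive search. If it is a packing, then the corresponding inner packings together form a packing of $r_1r_2$ sets. If it is a cover, then the corresponding inner covers give $r_1r_2$ sets of value $0$ that miss at most $t_2m+r_2t_1m$ elements.
\end{proof}

\begin{theorem}\label{thm:poc}
For every $r\ge2$, the $\PoC^r_{t(r)}$ problem lies in $\PPADS$, where $t(r)$ is given by~\eqref{eq:t}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ppads}, it suffices to provide a flow system. For $r\in\{2,3\}$, Theorem~\ref{thm:base} gives a non-adaptive one with $t=r-1$. Since $(r_2-1)+r_2(r_1-1)=r_1r_2-1$, repeated use of Lemma~\ref{lem:product} with $r_2\in\{2,3\}$ gives a flow system with $t=r-1$ for every $r$ that has no prime factor larger than $3$.

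Now let $u>1$ be the largest divisor of $r$ coprime to $6$. If $r=u$, Theorem~\ref{thm:base} applies directly. Otherwise, apply Lemma~\ref{lem:product} with $r_1=r/u$ and $r_2=u$. This gives $t=(2u-4)+u(r/u-1)=r+u-4$.
\end{proof}

\subsection{From \texorpdfstring{$\KneserP^r$}{Kneser-r} to Pack-or-Cover}

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:general}]
Consider a coloring of $\calF_\alpha$ with $m$ colors, where $t(r)\,m<\cd_r(\calF_\alpha)$. In particular, $m<n_\alpha$. For $D\subseteq[n_\alpha]$, run the algorithm that searches for a member of $\calF_\alpha$ inside $D$. Let $c(D)$ be the color of the member found, and let $c(D)=0$ if there is none. This defines an instance of $\PoC^r_{t(r)}$ in polynomial time.

A cover would show that $\cd_r(\calF_\alpha)\le t(r)\,m$, so every solution is a packing. The members of $\calF_\alpha$ found inside its $r$ sets are non-empty, pairwise disjoint, and of the same color. They thus form a monochromatic hyperedge, and Theorem~\ref{thm:poc} shows that $\KneserP^r(\calF,m)$ lies in $\PPADS$.

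Finally, the families of $k$-subsets of $[n]$ are polynomially computable, and the number of colors in $\KneserP^r$ is the largest $m$ with $(r-1)m<n-r(k-1)$. Hence $\KneserP^r$ lies in $\PPADS$ whenever $t(r)=r-1$, which includes $r=3$.
\end{proof}

\subsection{Limitations on Hardness}

\begin{proof}[Proof of Corollary~\ref{cor:oracle}]
If $\KneserP^3$ is $\PPAk{p}$-hard, then Theorem~\ref{thm:three} gives $\PPAk{p}\subseteq\PPADS$. Our reductions access the input circuit only by evaluating it, so this implication also holds when all circuits and algorithms have access to an oracle. Relative to a generic oracle, $\PPAk{p}\not\subseteq\PPADS$ for every prime $p$. This separation is due to Beame et al.~\cite{BCEIP} for $p=2$, and follows from the work of Johnson~\cite{Johnson} in general, as explained in~\cite{GKSZ,Hollender}.
\end{proof}

The same argument applies to every problem covered by Theorem~\ref{thm:general}. In particular, for a prime $p\ge5$, a relativizing proof that $\KneserP^p$ is $\PPAk{p}$-hard would have to use colorings with at least $\frac{n-p(k-1)}{2p-4}$ colors. We do not know whether such a proof exists. We also leave open whether $\KneserP^3$ lies in $\PPAD$, and whether it is $\PPAD$-hard.

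\begin{thebibliography}{99}

\bibitem{ABF} H.~Adams, J.~Bush, and F.~Frick. Metric thickenings, Borsuk--Ulam theorems, and orbitopes. \emph{Mathematika}, 66, 2020.

\bibitem{AFL} N.~Alon, P.~Frankl, and L.~Lov\'asz. The chromatic number of Kneser hypergraphs. \emph{Trans. Amer. Math. Soc.}, 298:359--370, 1986.

\bibitem{BCEIP} P.~Beame, S.~Cook, J.~Edmonds, R.~Impagliazzo, and T.~Pitassi. The relative complexity of NP search problems. \emph{J. Comput. Syst. Sci.}, 57, 1998.

\bibitem{DFK} X.~Deng, Z.~Feng, and R.~Kulkarni. Octahedral Tucker is PPA-complete. \emph{Electronic Colloquium on Computational Complexity}, 2017.

\bibitem{FHR} E.~R. Fadell, S.~Y. Husseini, and P.~H. Rabinowitz. Borsuk--Ulam theorems for arbitrary $S^1$ actions and applications. \emph{Trans. Amer. Math. Soc.}, 274, 1982.

\bibitem{Fejer} L.~Fej\'er. \"Uber trigonometrische Polynome. \emph{J. Reine Angew. Math.}, 146, 1916.

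\bibitem{FHSZ} A.~Filos-Ratsikas, A.~Hollender, K.~Sotiraki, and M.~Zampetakis. A topological characterization of modulo-$p$ arguments and implications for necklace splitting. In \emph{Proc. SODA}, 2021.

\bibitem{GL} S.~Ghentiyala and Z.~Li. Hierarchies within TFNP: building blocks and collapses. arXiv:2507.21550, 2025.

\bibitem{GKSZ} M.~G\"o\"os, P.~Kamath, K.~Sotiraki, and M.~Zampetakis. On the complexity of modulo-$q$ arguments and the Chevalley--Warning theorem. In \emph{Proc. CCC}, 2020.

\bibitem{Haviv22} I.~Haviv. The complexity of finding fair independent sets in cycles. \emph{Comput. Complex.}, 31, 2022.

\bibitem{Haviv24} I.~Haviv. The chromatic number of Kneser hypergraphs via consensus division. In \emph{Proc. ITCS}, pages 60:1--60:17, 2024. arXiv:2311.09016.

\bibitem{Hollender} A.~Hollender. The classes PPA-$k$: existence from arguments modulo $k$. \emph{Theor. Comput. Sci.}, 885, 2021.

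\bibitem{Johnson} A.~S. Johnson. \emph{Reductions and Propositional Proofs for Total NP Search Problems}. PhD thesis, University of California, San Diego, 2011.

\bibitem{Kriz} I.~\kriz. Equivariant cohomology and lower bounds for chromatic numbers. \emph{Trans. Amer. Math. Soc.}, 333, 1992. Correction in volume 352, 2000.

\bibitem{Lovasz} L.~Lov\'asz. Kneser's conjecture, chromatic number, and homotopy. \emph{J. Comb. Theory Ser. A}, 25, 1978.

\bibitem{Papa} C.~H. Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. \emph{J. Comput. Syst. Sci.}, 48, 1994.

\bibitem{Ziegler} G.~M. Ziegler. Generalized Kneser coloring theorems with combinatorial proofs. \emph{Invent. Math.}, 147, 2002.

\end{thebibliography}

\end{document}
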